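# Exact interevent time statistics and iterated-logarithm criticality of a hybrid percolation transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The restricted Erdős–Rényi ($r$-ER) model is the standard example of a hybrid percolation transition driven by cluster merging. Its critical exponents are believed to vary continuously with the restricted fraction $g$, and to be encoded in two power laws of the interevent time (IET) distribution. We derive the critical asymptotics of its rate equations without a scaling ansatz. For every $0<g<1$, the large clusters converge to an explicit self-similar profile. The accumulated IET distribution behaves as $(1-g)/(2z)$, and the late-time IET exponent is $2$ in both crossing directions. The critical cluster size distribution has no exponent $\tau>2$: the fraction of nodes in finite clusters larger than $s$ decays as $(1-g)/(2\ln\ln s)$. The exponents are therefore independent of $g$.

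## I. Introduction

Many complex systems change abruptly and yet show critical behavior at the point of change. When such a hybrid percolation transition (HPT) is caused by pruning, as in $k$-core percolation, its critical behavior is well understood [1]. Cluster merging is harder. Rules that inspect a bounded number of random nodes give continuous transitions [2], so a jump needs global information.

Panagiotou et al. [3] restricted one end of each new link to the fraction $g$ of nodes in the smallest clusters, and proved that the transition is discontinuous. Cho et al. [4] proposed that at the transition $n_s\sim s^{-\tau}$, with $2<\tau(g)\le5/2$ and order parameter exponent $\beta=\tau-2$. Park et al. [5] studied the IETs between a node's crossings of the boundary of the restricted set. They found an accumulated exponent $\alpha$ and a late-time exponent $\alpha'$, and argued that

$$\alpha=4-\tau-\sigma'=1,\qquad \alpha'=4-\tau ,$$

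where the boundary size diverges as $(t_c-t)^{-1/\sigma'}$. Choi et al. [6] later built a general framework for HPTs on this picture. These arguments assume power laws, and the exponents themselves rest on simulations.

Here we determine the exponents and most of the amplitudes. For all $0<g<1$,

$$\alpha=1,\qquad \alpha'=2,\qquad \tau=2,\qquad \sigma'=1,\qquad \beta=0,$$

with explicit $\ln\ln$ factors accompanying the last three. The relations of Ref. [5] thus hold, but the exponents do not vary with $g$.

The key step is to show that the large clusters obey a min-driven dynamics and become self-similar. Min-driven models with uniformly chosen partners were solved in Refs. [7–9], and we borrow the logarithmic transform of Gallay and Mielke [8]. Our partners are size-biased, so this transform does not linearize the problem. We close it by a comparison with a queueing process. We also use the classical method of characteristics for multiplicative coagulation [10].

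Section II defines the model. Section III gives the results on cluster evolution, and Sec. IV those on IETs. Section V compares them with earlier numerical work, and Sec. VI concludes. The proofs are in the Appendices.

## II. $r$-ER Model

Start with $N$ isolated nodes. Set $A$ holds the $gN$ nodes in the smallest clusters, and set $B$ holds the remaining fraction $h=1-g$. Each step links a random node of $A$ to a random node of the whole system and advances $t$ by $1/N$.

Let $n_s$ be the number of clusters of size $s$ per node, $x_s=sn_s$, and $M_k=\sum_{s\le k}x_s$. The parts of $x_s$ in $A$ and $B$ are

$$a_s=\min(M_s,g)-\min(M_{s-1},g),\qquad b_s=x_s-a_s .$$

Write $\hat a=a/g$, and let $*$ denote convolution. The rate equations of Ref. [4] read

$$\dot x_s=s\big[(\hat a*x)_s-\hat a_s-x_s\big],\qquad x_s(0)=\mathbf 1_{s=1}. \tag{1}$$

The right side is a locally Lipschitz function of $x_1,\dots,x_s$. The solution is therefore unique, and it gives the $N\to\infty$ limit of each $n_s$ by the differential equation method [11]. **All our results concern this limit.**

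The boundary size, called $s_A$ in Ref. [5], is $S(t)=\min\{k:M_k\ge g\}$. It diverges at a time $t_c\le1$ (Appendix A). We put

$$\delta=t_c-t,\qquad \chi=\sum_s sx_s,\qquad \mu=\sum_s s\hat a_s,\qquad u=\int_0^t\mu\,dt' .$$

Here $\chi$ is the susceptibility and $\mu$ is the restricted susceptibility $\chi_R$. After $t_c$ one may keep Eq. (1), as in Ref. [3], or switch to the ER rule $\dot x_s=s[(x*x)_s-2x_s]$, as in Refs. [4,5]. Our results cover both. The order parameter is $m=1-\sum_sx_s$.

We use the crossing rule of Ref. [5], in which clusters leave $B$ only to restore the size of $A$. Put $c_1=h/g$ and $c_2=(1+g)/g$. A tagged node in a cluster of size $s$ evolves as follows.

* In $A$, it merges at total rate $c_2s$. At rate $c_1s$ the partner has law $b/h$, and the node crosses to $B$. At rate $2s$ the partner has law $\hat a$, and the node crosses if the new size exceeds $S$.
* In $B$, it merges at rate $s$ with a partner of law $\hat a$. It returns to $A$ when the boundary reaches its size.

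The crossing rate per node, in either direction, is

$$J=h\mu+J',\qquad J'=\frac1g\sum_{s>S}s\,(a*a)_s\le 2g\mu. \tag{2}$$

We write $\ell(x)=\ln\ln x$. The symbol $\simeq$ means that the ratio tends to one, and $\asymp$ that it is bounded above and below. Positive constants $c,C$ may change from line to line.

## III. Cluster evolution to HPT

Before the transition, a bump of large clusters forms in $n_s$. Its limiting shape does not depend on $g$.

**Theorem 1.** *Let $s$ be the cluster size of a random node of $B$. As $t\uparrow t_c$, the ratio $s/S$ converges in law to a variable $Y\ge1$ with*

$$f(\xi)\equiv1-\langle e^{-\xi Y}\rangle=\exp\left[-\int_\xi^\infty\frac{e^{-y}\,dy}{2y-1+e^{-y}}\right]. \tag{3}$$

*Moreover, $\chi/S\to h\kappa$, where $\kappa=\langle Y\rangle=f'(0)$.*

Equation (3) gives $2\xi f'=[(1-e^{-\xi})f]'$. Integrating over $\xi>0$ yields

$$\langle 1/Y\rangle=\int_0^\infty(1-f)\,d\xi=\tfrac12 . \tag{4}$$

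This value fixes the amplitudes of the singularities.

**Theorem 2.** *Let $0<g<1$. As $t\uparrow t_c$,*

$$S\simeq\frac gh\,\frac{\ell(1/\delta)}{\delta},\qquad \mu\simeq\frac1{2\delta},\qquad \chi\simeq\kappa g\,\frac{\ell(1/\delta)}{\delta}. \tag{5}$$

*At $t_c$, the finite clusters hold a fraction $g$ of the nodes, and*

$$\sum_{s>k}s\,n_s(t_c)\simeq\frac{1-g}{2\ln\ln k}\qquad(k\to\infty). \tag{6}$$

*As $t\downarrow t_c$,*

$$m(t)-(1-g)\simeq\frac{1-g}{2\,\ell\big(1/(t-t_c)\big)} . \tag{7}$$

In particular, no bound $n_s(t_c)\le Cs^{-\tau}$ with $\tau>2$ holds.

The mechanism can be sketched as follows. Let $\varepsilon$ be the fraction of nodes that are in $A$ now but will leave it before $t_c$. These nodes drive the coarsening of $B$, which therefore ends after a time $\delta\approx g/(2\varepsilon S)$. A cluster evicted from $B$ escapes recapture during this time with probability about $e^{-c_1S\delta}\approx e^{-h/2\varepsilon}$. Such escapes are the only drain on $\varepsilon$. Hence $d\varepsilon/d\ln S$ is roughly $-e^{-h/2\varepsilon}$, which gives $\varepsilon\approx h/(2\ln\ln S)$. Appendices B–D prove the theorems.

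## IV. Inter-event time distribution

An IET is the length of an uninterrupted stay of a node in $A$ or in $B$. We count IETs per node and treat the two directions separately.

**Theorem 3.** *Let $0<g<1$.*

*(a) Burst. The crossing rate in each direction satisfies $J\simeq(1-g)/[2(t_c-t)]$.*

*(b) Accumulated distribution. Fix $\nu>1$. For either direction, the number of IETs completed before $t_c$ with length in $(z,\nu z]$ tends to $\frac12(1-g)\ln\nu$ as $z\to0$.*

*(c) Final window. Let $E_A(z,\delta)$ and $E_B(z,\delta)$ be the numbers of stays in $A$ and in $B$ that are longer than $z$ and end in $[t_c-\delta,t_c)$. For fixed $\rho>0$,*

$$E_A=(\delta/z)^{1+o(1)}\qquad(z\to0,\ \delta\le z^{1+\rho}). \tag{8}$$

*There are constants $c,C$ such that, for each fixed ratio $z/\delta\ge2$ and all small enough $\delta$,*

$$c\,\delta/z\le E_B\le C\,\delta/z . \tag{9}$$

Part (b) says that the logarithmically binned distribution is

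$$P_d(z)\simeq\frac{1-g}{2z}.$$

Thus $\alpha=1$, with equal amplitudes in the two directions and no logarithmic factor.

The final window in part (c) is the infinite-system counterpart of the window $[t_a,t_g]$ of Ref. [5]. A cumulative tail $z^{-1}$ corresponds to a density $z^{-2}$, so $\alpha'=2$ in both directions. For $B\to A$, this exponent solves a persistence problem for the rescaled cluster size, whose leading eigenfunction is $Y(Y-1)$. The proofs are in Appendices E and F.

## V. Discussions

For $g=0.2,\,0.5,\,0.8$, Ref. [5] reports the following values.

| Exponent | Simulations [5] | Limit |
|---|---|---|
| $\alpha$ | 0.99, 0.95, 0.88 | 1 |
| $\alpha'$ | 2.10, 2.10, 1.94 | 2 |
| $\sigma'$ | 0.974, 0.934, 0.906 | 1 |
| $\tau$ | 2.08, 2.18, 2.25 | 2 |

Theorem 2 shows that the measured $\tau>2$ and $\sigma'<1$ are not the asymptotic exponents of Eq. (1). It also suggests why they look stable. Since $\ln\ln10^7<3$, the tail (6) is far from zero in any simulated system. For $g=0.5$ and $k=10^7$, its leading term is about $0.09$. This is comparable to the reported excess $0.12\pm0.05$ of the jump over $1-g$ [4]. The comparison is only indicative, because the corrections to Eq. (6) may also decay slowly.

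Reference [5] also observed $\alpha'>2$ for $B\to A$. Equation (9) shows that this excess is absent in the limit considered here.

Our results have two limitations. We take $N\to\infty$ first and so obtain no finite-size scaling. We also determine binned or cumulative distributions, not pointwise densities.

## VI. Conclusion

We have obtained the critical asymptotics of the $r$-ER rate equations for every $0<g<1$. Self-similar coarsening of the large clusters produces the burst and the accumulated IET law. Rare escapes from this coarsening build the critical cluster size distribution. The transition is hybrid, but its critical part is an iterated-logarithm singularity, and $g$ enters through amplitudes rather than exponents.

## Appendix A: A priori estimates

Suppose $M_k\ge g$. Then $\hat a$ is a probability law on $\{1,\dots,k\}$. Gronwall's inequality for truncated sums shows that all moments of $x$ are finite. Summing Eq. (1) then gives $\sum x_s=1$ and $\sum n_s=1-t$.

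Hence $M_k$ reaches $g$ at some time $t_k<1$. Since $x_s>0$ for $t>0$, the $M_k$ decrease strictly and the $t_k$ increase strictly. We have $S=k$ on $(t_{k-1},t_k]$, and we define $t_c=\lim t_k$. Set

$$\delta_k=t_c-t_k,\qquad T(k)=g-M_k(t_c).$$

Then $\sum_{s>k}a_s(t)\le T(k)$ for all $t<t_c$.

**Lemma 1.** *We have $\chi=e^{2u}$ and $h^2/36\le S/\chi\le1/h$. The function $\mu$ is nondecreasing and tends to infinity. The moment $\chi_2=\sum s^2x_s$ satisfies $\chi_2\le3\chi^2/h$.*

*Proof.* Equation (1) gives $\dot\chi=2\mu\chi$ and $\dot\chi_2\le3\mu\chi_2+3S\mu\chi$. Also $\chi\ge\sum sb_s\ge hS$, so $u\to\infty$. The sum $g\mu=\sum_{k\ge0}(g-M_k)_+$ is nondecreasing, and it diverges because $u$ does.

The ratio $\omega=\chi_2/\chi^2\ge1$ starts at $1$ and obeys $d\omega/du\le-\omega+3S/\chi$. Thus $\omega\le3/h$. Integrate this inequality over $[u-v,u]$, using that $S$ is nondecreasing:

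$$1\le(3/h)e^{-v}+3e^{v}S(u)/\chi(u).$$

With $e^v=6/h$, this gives $S/\chi\ge h/36$ for $u\ge v$. For $u<v$ we have $S/\chi\ge e^{-2v}=h^2/36$. ∎

Let $X(\lambda)=\sum x_se^{-\lambda s}$, and define $\eta_s$ by

$$\sum_{s\ge1}\eta_se^{-\lambda s}=\partial_\lambda\ln(1-X),\qquad\text{that is,}\qquad \eta_s=s\sum_{n\ge1}\frac{(x^{*n})_s}{n}. \tag{A1}$$

Put $\eta_s=0$ for $s\le0$. Equation (1) reads $\partial_t(1-X)=\partial_\lambda[(1-\sum\hat a_se^{-\lambda s})(1-X)]$. Therefore

$$\dot\eta_s=s\big[(\hat a*\eta)_s-\eta_s-s\hat a_s\big],\qquad \eta_s(0)=1 . \tag{A2}$$

**Lemma 2.** *For $s\ge1$, we have $sx_s\le\eta_s\le1$ and $1-\eta_s\le e^{1-hs/\chi}$.*

*Proof.* The first inequality follows from (A1). The second follows from (A2) by induction on $s$.

Let $\theta=h/\chi$ and $w_s=e^{1-\theta s}$. Since $\theta S\le1$, the last claim is trivial for $s\le S$. For $s>S$, the quantity $1-\eta_s$ solves (A2) without its last term. The function $w$ is a supersolution, because

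$$s[(\hat a*w)_s-w_s]=sw_s\sum_j\hat a_j(e^{\theta j}-1)\le2\theta\mu\,sw_s=\dot w_s .$$

Induction on $s$ completes the proof. ∎

## Appendix B: Depletion of set $A$

For $s\le S$,

$$\dot a_s=\frac sg\big[(a*a)_s-(1+g)a_s\big]+J\,\mathbf 1_{s=S}.$$

Define $D(\lambda,t)=\sum a_s(1-e^{-\lambda s})$. It is increasing and concave in $\lambda$, and $0\le D\le g$ for $\lambda\ge0$. It satisfies

$$\partial_tD-\frac{h+2D}{g}\,\partial_\lambda D=-R,\qquad R=Je^{-\lambda S}-\frac1g\sum_{s>S}s(a*a)_se^{-\lambda s}.$$

By Eq. (2), the characteristics obey

$$\dot\lambda=-\frac{h+2D}{g}\in[-c_2,-c_1],\qquad -\frac{dD}{du}\in[h,1+g]\,e^{-\lambda S}. \tag{B1}$$

The characteristics ending at $(0,t_k)$ increase with $k$ to a characteristic $\lambda_*(t)$ with $c_1\delta\le\lambda_*\le c_2\delta$. Define

$$\varepsilon(t)=D(\lambda_*(t),t),\qquad \Lambda=\lambda_*S .$$

Then $\varepsilon$ is positive and decreasing, and $-d\varepsilon/du\asymp e^{-\Lambda}$.

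**Lemma 3.** *As $t\uparrow t_c$, we have $\varepsilon\to0$. As $k\to\infty$, we have $T(k)\simeq\varepsilon(t_k)$ and*

$$c_1\,\varepsilon(t_k)\,\delta_k\,(1+o(1))=\sum_{s>k}n_s(t_k)+o(1/k). \tag{B2}$$

*Proof. Step 1: $\Lambda\to\infty$ and $\Lambda\varepsilon\ge c$.* Since $\varepsilon\le g$, the integral $\int e^{-\Lambda}du$ is finite. Lemma 1 gives $\Lambda(u+v)\le C\Lambda(u)$ for $0\le v\le1$. Hence $\Lambda\to\infty$.

Concavity gives $\varepsilon\ge(g\mu/S)(1-e^{-\Lambda})$, so $\mu\le CS\varepsilon$ near $t_c$. It follows that $\delta=\int_u^\infty du'/\mu\ge c/(S\varepsilon)$.

*Step 2: $D$ is nearly constant along characteristics.* Fix $0<\rho<1$ and $K\ge2$, and let $\rho\delta\le\lambda\le\delta/\rho$. Follow the characteristic from $(\lambda,t)$ back to $(\lambda',t')$, where $t_c-t'=K\delta$. On this segment $\lambda\ge\rho\delta$. By (B1), Lemma 1 and Step 1,

$$0\le D(\lambda',t')-D(\lambda,t)\le C\int_0^\infty e^{-c\Lambda(t')e^{2v}}dv=o(\varepsilon(t')), \tag{B3}$$

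where $c$ depends on $\rho$ and $K$. Since $\lambda'\asymp\lambda_*(t')$, concavity gives $D(\lambda',t')\asymp\varepsilon(t')$. In particular, $D(\lambda,t)\ge c\,\varepsilon(t)$ near $t_c$.

*Step 3: $\varepsilon\to0$.* For $t\ge t_k$, let $G_k(t)=g-M_k(t)$. It increases from $0$ to $T(k)$. A node that is in $A$ at $t_k$ keeps a size at most $k$ if it never merges. It cannot do so if it merges with a cluster of $B$. Therefore

$$D(c_1(t-t_k),t_k)\le G_k(t)\le D(c_2(t-t_k),t_k). \tag{B4}$$

Now count the clusters larger than $k$. Two of them merge at rate $G_k(h+G_k)/g$. Each newly created one removes more than $k$ nodes from the smaller clusters, so at most $T(k)/k$ are created after $t_k$. At most $T(k)/k$ remain as $t\uparrow t_c$. Thus

$$\frac1g\int_{t_k}^{t_c}G_k(h+G_k)\,dt=\sum_{s>k}n_s(t_k)+O\big(T(k)/k\big). \tag{B5}$$

The right side is $O(1/k)$. By Step 2 and (B4), the left side is at least $c\,\varepsilon(t_k)\delta_k$. So $\varepsilon(t_k)\le C/\Lambda(t_k)\to0$.

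*Step 4: sharp form.* We now know that $D=o(1)$ on the segment of Step 2, so its speed is $c_1+o(1)$. Likewise $\lambda_*\simeq c_1\delta$. Hence

$$\lambda'/\lambda_*(t')=1+O\big(1/(K\rho)\big)+o(1).$$

By concavity and (B3), the same estimate holds for $D(\lambda,t)/\varepsilon(t')$. Compare this with the case $\lambda=\lambda_*(t)$ and let $K\to\infty$. We obtain $D(\lambda,t)\simeq\varepsilon(t)$, uniformly for $\rho\delta\le\lambda\le\delta/\rho$.

By (B4), $G_k(t)\simeq\varepsilon(t_k)$ uniformly for $t_k+\rho\delta_k\le t\le t_c$. This gives $T(k)\simeq\varepsilon(t_k)$. Inserting it in (B5) and letting $\rho\to0$ gives (B2). ∎

We record one consequence. For $t\ge t_k$ we have $-\dot M_k\ge h\sum_{j\le k}j\hat a_j$, so

$$\int_{u(t_k)}^{\infty}du\sum_{j\le k}\frac{j\hat a_j}{\mu}\le\frac{T(k)}h\longrightarrow0 . \tag{B6}$$

Thus, on average over any $u$-interval, the probability law $j\hat a_j/\mu$ concentrates between the values of $S$ at the two ends of the interval.

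## Appendix C: Self-similarity of the bump

We prove Theorem 1.

*Step 1: limit equation.* Take any sequence $u_n\to\infty$, and set $v=u-u_n$ and $y=se^{-2u_n}$. For $\phi\in C_c^1(0,\infty)$, write $\phi_s=\phi(se^{-2u_n})$. Equation (A2) gives

$$\frac{d}{dv}\sum_s\frac{\eta_s}{s}\phi_s=\sum_j\frac{j\hat a_j}{\mu}\left[\sum_s\eta_s\frac{\phi_{s+j}-\phi_s}{j}-\phi_j\right].$$

The bracket is bounded by Lemma 2. By the Helly and Arzelà–Ascoli theorems, we may pass to a subsequence along which two limits exist:

* $Se^{-2u_n}$ converges, at continuity points, to a nondecreasing function $\bar S(v)\asymp e^{2v}$.
* $\eta_s$ converges weakly, for every $v\in\mathbb R$, to a function $\eta(y,v)\in[0,1]$.

Applying (B6) on a fine partition of the $v$-axis, we obtain

$$\frac d{dv}\int\phi\,\eta\,\frac{dy}y=\int\eta\,\frac{\phi(y+\bar S)-\phi(y)}{\bar S}\,dy-\phi(\bar S). \tag{C1}$$

At fixed $v$, the rescaled laws $x$ are tight. Since $T(k)\to0$, any limit consists of an atom $g$ at zero and $h$ times a law $\mathcal B$ supported on $y\ge\bar S(v-)$. Let $\tilde{\mathcal B}$ be the Laplace transform of $\mathcal B$. By (A1),

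$$\int e^{-\lambda y}\eta\,dy=\partial_\lambda\ln\big(1-\tilde{\mathcal B}(\lambda)\big). \tag{C2}$$

So $\eta$ determines $\mathcal B$, and $\eta=0$ for $y<\bar S(v-)$.

*Step 2: boundary condition.* Let $V(y)=\sup\{v:\bar S(v)\le y\}$. Integrate (C1) over a $v$-interval. Its last term becomes an integral against the measure $dV(y)$, while all other terms have locally bounded densities. Hence $V$ is absolutely continuous. Put $p(y)=yV'(y)$.

For almost every $y$, the integrated identity says that

$$\partial_v\eta=\frac y{\bar S}\big[\eta(y-\bar S,v)-\eta(y,v)\big]\qquad(v<V(y)), \tag{C3}$$

and that $\eta$ drops by $p(y)$ at $v=V(y)$. It vanishes afterwards, so

$$p(y)=\eta(y,V(y)-)\in[0,1]. \tag{C4}$$

Below we use the version of $\eta$ that is left-continuous in $v$. Lemmas 1 and 2 give

$$1-\eta(y,V(y'))\le e^{1-cy/y'}\qquad(y'\le y). \tag{C5}$$

*Step 3: dual process.* Equation (C3) is the backward equation of a particle that runs toward decreasing $v$. It jumps from $y$ to $y-\bar S$ at rate $y/\bar S$, and it is killed on landing below $\bar S$. Iterating Duhamel's formula expresses $\eta$ as the expectation of $\eta$ at the particle's position at any earlier time, with value zero if it has been killed.

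Parametrize time by $v=V(y')$. Let $Y$ be the position divided by $y'$, and introduce the clock $dL=Y\,d\ln(1/y')$. In this clock, $Y$ grows at unit speed, jumps by $-1$ at rate $p(y')$, and is killed below $1$. On survival, $L\to\infty$ as $y'\to0$.

For a constant jump rate $q\le1$, let $W_q(Y)$ be the probability of surviving forever. This is the shifted waiting-time distribution function of the M/D/1 queue. The ballot theorem [12] gives $W_q(1)=1-q$. Also

$$W_q'(Y)=q\,[W_q(Y)-W_q(Y-1)]\qquad(Y>1), \tag{C6}$$

with $W_q=0$ below $1$. In particular, $W_q(2)=(1-q)e^q$.

Let $p_-$ and $p_+$ be the essential infimum and supremum of $p$ on $(0,\infty)$. By thinning a Poisson process, we can place $Y$ between the processes with constant rates $p_+$ and $p_-$. This yields

$$W_{p_+}(y/y')\le\eta(y,V(y'))\le W_{p_-}(y/y'). \tag{C7}$$

The upper bound uses $\eta\le1$. The lower bound is trivial if $p_+=1$. Otherwise the lower process tends to infinity on survival, and (C5) applies.

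*Step 4: $p=1/2$.* A particle started at $Y=1$ reaches $Y=K$ without jumping with probability at least $e^{-K}$. Taking $K$ large and using (C4) and (C5), we get $p_->0$.

To survive, this particle must reach $Y=2$ without jumping. It does so with probability $e^{-I(y)}$, where

$$I(y)=\int_1^2p(y/Y)\,dY\in[p_-,p_+].$$

The function $I$ is Lipschitz in $\ln y$. Equations (C4) and (C7) give, for almost every $y$,

$$(1-p_+)\,e^{p_+-I(y)}\le p(y)\le(1-p_-)\,e^{p_--I(y)} .$$

In particular $1-p_+\le p\le1-p_-$, which forces $p_-+p_+=1$. Therefore

$$p_-\,e^{p_+-I(y)}\le p(y)\le p_+\,e^{p_--I(y)} . \tag{C8}$$

Suppose that $d=p_+-p_->0$. Choose points $y_i$ satisfying (C8) with $p(y_i)\to p_+$. The upper bound gives $I(y_i)\to p_-$.

By the Lipschitz property, there is $\rho\in(0,1)$ such that $I\le p_-+d/2$ on $[y_i/(1+\rho),y_i]$ for all large $i$. The lower bound in (C8) then gives $p\ge p_-e^{d/2}$ almost everywhere on this interval. Hence

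$$I(y_i)\ge p_-+\rho\,p_-(e^{d/2}-1),$$

which contradicts $I(y_i)\to p_-$. So $p=1/2$ almost everywhere.

*Step 5: identification.* It follows that $\bar S(v)=\bar S(0)e^{2v}$, and (C7) gives $\eta=W_{1/2}(y/\bar S)$. By (C6), the Laplace transform of $W_{1/2}$ is $e^{-\xi}/(2\xi-1+e^{-\xi})$. Equation (C2) then gives Eq. (3).

The bound on $\chi_2$ in Lemma 1 lets the mean pass to the limit, so $h\kappa\bar S(0)=1$. The limit does not depend on the subsequence, and Theorem 1 follows. ∎

## Appendix D: Critical singularities

We prove Theorem 2. Theorem 1 and Eq. (4) give $\sum_{s>k}n_s(t_k)\simeq h/(2k)$. By (B2), at the times $t_k$,

$$S\delta\simeq\frac g{2\varepsilon},\qquad \Lambda\simeq\frac h{2\varepsilon}. \tag{D1}$$

The increments $u(t_k)-u(t_{k-1})$ are bounded, and $|d\varepsilon/du|\le Ce^{-\Lambda}=o(\varepsilon)$. So $\varepsilon(t_{k-1})\simeq\varepsilon(t_k)$, and (D1) extends to all $t\uparrow t_c$ by monotonicity.

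Put $w=h/(2\varepsilon)$. Since $-d\varepsilon/du\asymp e^{-\Lambda}$, we have

$$dw/du=e^{-(1+o(1))w}.$$

Integration gives $w\simeq\ln u$. As $S\asymp e^{2u}$, (D1) shows that $\ln u\simeq\ell(S)\simeq\ell(1/\delta)$. This proves the formula for $S$, and Theorem 1 gives that for $\chi$. Equation (6) follows from $T(k)\simeq\varepsilon(t_k)$.

Since $u=\frac12\ln\chi$, its increment between $t_c-\nu\delta$ and $t_c-\delta$ tends to $\frac12\ln\nu$. The derivative $\mu=\dot u$ is monotone, so letting $\nu\to1$ gives $\mu\simeq1/(2\delta)$.

After $t_c$, under either rule, a finite cluster of size $s$ merges at rate at most $c_2s$. It joins the non-finite part at rate at least $cs$. As in (B4),

$$D(c(t-t_c),t_c)\le m(t)-h\le D(c_2(t-t_c),t_c).$$

Here $D(\lambda,t_c)=\int_0^\infty\lambda e^{-\lambda y}T(\lfloor y\rfloor)\,dy\simeq h/[2\ell(1/\lambda)]$, because $T$ is slowly varying. This proves Eq. (7). ∎

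## Appendix E: The accumulated IET distribution

*Burst.* Write $J'=(2/g)\sum_{i+j>S}ia_ia_j$, and split the sum at $j=K$. If $j\le K$, then $i>S-K$, and $ia_i\le1$ by Lemma 2. Hence $J'\le2\mu T(K)+2K$. Since $\mu\to\infty$ and $K$ is arbitrary, $J'=o(\mu)$. Thus $J\,dt\simeq h\,du$, which proves Theorem 3(a).

Stays that begin at $t=0$ contribute $O(z)$ to the count in part (b) and are omitted below.

*Stays in $A$.* A node enters $A$ with size $S$. Its stay lies in $(z,\nu z]$ with probability at most $\min(c_2S\nu z,\,e^{-c_1Sz})$. Since $S\asymp e^{2u}$ and $J\le C\mu$, entries with $Sz\notin[1/K,K]$ contribute $O(1/K)$.

The other entries occupy a bounded $u$-interval, in which $z\ll\delta$ by Eq. (5). Exits through $A$–$A$ mergers contribute $\int J'dt=o(1)$ there. Within a time $\nu z$, the node meets $O(1)$ partners from $A$, each of size $O(1)$ in probability. Its size therefore remains $(1+o(1))S$, and its stay is asymptotically exponential with rate $c_1S$.

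Theorem 1 lets us replace $du$ by $\frac12d\ln S$. Letting $z\to0$ and then $K\to\infty$, the count tends to

$$\frac h2\int_0^\infty\big(e^{-y}-e^{-\nu y}\big)\frac{dy}y=\frac h2\ln\nu .$$

*Limit process in $B$.* Consider a node of $B$ over a bounded $u$-interval, and fix $\rho>0$. By (B6) and Theorem 1, partners smaller than $(1-\rho)S$ change $\ln s$ by $o(1)$ in expectation. The other partners arrive at rate $(s/S)(1+O(\rho))$ per unit $u$, up to an error that vanishes on integration. Also $S(u+v)/S(u)\to e^{2v}$.

Letting $\rho\to0$, we see that $s/S$ converges to the Markov process with generator

$$\mathcal L\phi=-2Y\phi'(Y)+Y[\phi(Y+1)-\phi(Y)]. \tag{E1}$$

It reaches $1$ at nonzero speed, so the exit time converges to the hitting time $\vartheta$ of $1$. Appendix F shows that $\vartheta$ is almost surely finite.

By (B6) and $J'=o(\mu)$, an entering node starts from $1+Y$, with $Y$ as in Theorem 1, on average over entry times. By Eq. (5), its stay has length $\delta(1-e^{-2\vartheta})$ in the limit. Entries with $\delta\le Kz$ therefore contribute

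$$\frac h2\int_0^K\frac{dy}{y}\,\Pr\big[1<y(1-e^{-2\vartheta})\le\nu\big]\ \xrightarrow{K\to\infty}\ \frac h2\ln\nu .$$

*Short stays in $B$ that begin early.* It remains to bound the entries with $\delta>Kz$, where $K>2\nu$. Put $n(t)=S(t+\nu z)-S(t)\le CS(t)$. A stay of length at most $\nu z$ needs an entry size $s\in(S,S+n]$.

The entry rate at size $s$ is at most $(2/g)\sum_{i+j=s}ia_ix_j$. Lemma 2 bounds the two halves of this sum:

* Terms with $j\ge s/2$ have $x_j\le2/S$ and give at most $4\mu/S$.
* Terms with $j<s/2$ have $x_j=a_j$, $j\ge s-S$ and $ia_i\le1$. They give at most $(2/g)T(s-S-1)$, where $T(0)=g$.

By Theorem 2, the total rate is at most

$$\frac{Cn}{\ell(n+3)}\le\frac{Cn}{\ell(1/z)}+C\min(n,z^{-1/4}).$$

Now use $\int_0^tn\,dt'\le\nu z\,S(t+\nu z)$. The first term integrates to $O(1/K)$ over $\delta>Kz$. Splitting the integral at $\delta=\sqrt z$, the second contributes $O(\sqrt z\,\ell(1/z)+z^{1/4})\to0$. This proves Theorem 3(b). ∎

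## Appendix F: The final window

*Stays in $A$, lower bound.* A fraction $\asymp1$ of the nodes enters $A$ between $t_c-4z$ and $t_c-2z$, with sizes $S\asymp\ell(1/z)/z$. Each of them avoids all mergers until $t_c-\delta$ with probability at least $e^{-4c_2Sz}\ge(\ln(1/z))^{-C}$. It then merges with a cluster of $B$ in the final window with probability at least $c\delta/z$. Since $\delta/z\le z^\rho$, we get $E_A\ge(\delta/z)^{1+o(1)}$.

*Stays in $A$, upper bound.* Let $o_s(t)$ be the fraction of nodes of cluster size $s$ that have been in $A$ throughout $[t_c-z,t]$. Put

$$\lambda=c_1(t_c-t),\qquad \psi_s=\frac{1-e^{-\lambda s}}{\lambda},\qquad Z=\sum_so_s\psi_s .$$

The tagged-node rules give

$$\dot Z\le\sum_so_s\left[\partial_t\psi_s-c_1s\psi_s+\frac{2se^{-\lambda s}}{g\lambda}D(\lambda,t)\right].$$

We have $\partial_t\psi_s\le c_1s\psi_s$, $se^{-\lambda s}\le\psi_s$ and $D(\lambda,t)\le\varepsilon(t)$. Hence $\dot Z\le2\varepsilon Z/[h(t_c-t)]$. Initially $Z\le g\mu\le C/z$, so

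$$Z(t_c-\delta)\le(C/z)(z/\delta)^{o(1)} .$$

An exit in the final window requires a merger there. At size $s$, this has probability at most $1-e^{-c_2\delta s}\le c_2\delta\psi_s$. Thus $E_A\le c_2\delta Z(t_c-\delta)$, which proves Eq. (8).

*Stays in $B$.* For the process (E1), the function $H(Y)=Y(Y-1)$ satisfies $\mathcal LH=-2H$ and $H(1)=0$. For an initial law with finite moments, it follows that

$$\langle H(Y_v);\,\vartheta>v\rangle=e^{-2v}\langle H(Y_0)\rangle . \tag{F1}$$

The law (3) has finite moments because $f$ is analytic at $0$.

Starting from $Y\le e^2$, the process reaches $1$ within unit time and without jumping with probability $e^{-(Y-1)/2}$. Hence $\Pr_Y(\vartheta>1)\le(Y-1)/2\le H(Y)/2$, and this bound is trivial for $Y>e^2$. The Markov property and (F1) now give $\Pr(\vartheta>v)\le Ce^{-2v}$.

Next, $\mathcal LY^4\le-3Y^4+C$. Together with the last bound, this gives $\langle Y_v^4;\vartheta>v\rangle\le Ce^{-2v}$. Applying the Cauchy–Schwarz inequality to (F1) yields $\Pr(\vartheta>v)\ge ce^{-2v}$.

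Finally, every stay counted by $E_B$ covers $[t_c-z,t_c-\delta]$. Conversely, every stay that covers $[t_c-z-\delta,t_c-\delta]$ and ends before $t_c$ is counted. The $u$-lengths of these intervals tend to $\frac12\ln(z/\delta)$ and $\frac12\ln(1+z/\delta)$. At their left ends, the nodes of $B$ have the limiting law (3). Equation (9) therefore follows from $\Pr(\vartheta>v)\asymp e^{-2v}$. ∎

## References

[1] S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Phys. Rev. Lett. **96**, 040601 (2006).

[2] O. Riordan and L. Warnke, Science **333**, 322 (2011).

[3] K. Panagiotou, R. Spöhel, A. Steger, and H. Thomas, *Explosive percolation in Erdős–Rényi-like random graph processes*, arXiv:1104.1309.

[4] Y. S. Cho, J. S. Lee, H. J. Herrmann, and B. Kahng, Phys. Rev. Lett. **116**, 025701 (2016).

[5] J. Park, S. Yi, K. Choi, D. Lee, and B. Kahng, *Interevent time distribution, burst, and hybrid percolation transition*, arXiv:1906.03484.

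[6] H. Choi, Y. S. Cho, R. D'Souza, J. Kertész, and B. Kahng, *Unified framework for hybrid percolation transitions based on microscopic dynamics*, arXiv:2307.03584.

[7] B. Derrida, C. Godrèche, and I. Yekutieli, Phys. Rev. A **44**, 6241 (1991).

[8] T. Gallay and A. Mielke, *Convergence results for a coarsening model using global linearization*, arXiv:math/0209208.

[9] G. Menon, B. Niethammer, and R. L. Pego, Trans. Amer. Math. Soc. **362**, 6591 (2010).

[10] R. M. Ziff, E. M. Hendriks, and M. H. Ernst, J. Phys. A **16**, 2293 (1983).

[11] N. C. Wormald, Ann. Appl. Probab. **5**, 1217 (1995).

[12] L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes* (Wiley, New York, 1967).
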